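\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Quadrics, resonance and curves on $V_5$]{Quadrics, resonance, and curves of genus $14$ on the del Pezzo threefold $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aprodu and Kim, which recognizes the curves of genus $14$ and degree $18$ coming from rank--$3$ Ulrich bundles on $V_5\subset\p^6$ by means of a rank--$2$ bundle with five sections and trivial resonance. The main observation is that the sections of the dual tautological bundle are determined by linear and quadratic forms, and that in these two degrees the curve and the threefold have the same coordinate ring. The proof applies to singular and nonreduced curves as well.
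\end{abstract}

\maketitle

\section{Introduction}

A nonzero coherent sheaf $\cE$ on an $n$--dimensional variety $X\subset\p^N$ is \emph{Ulrich} if the twists $\cE(-1),\dots,\cE(-n)$ have no cohomology \cite{ES03,Bea18}. On a smooth threefold, an Ulrich bundle of rank $r$ can be studied through the curve along which $r-1$ of its sections become dependent. For del Pezzo threefolds this approach was developed in \cite{AC00,CH12,CFK23}. In rank $3$, on the quintic threefold $V_5\subset \p^6$, it leads to arithmetically Cohen--Macaulay (ACM) curves of genus $14$ and degree $18$.

Aprodu and Kim determined which curves arise in this way \cite[Theorem 8]{AK24}. For an ACM curve $C\subset\p^6$ with these invariants and with $K_{4,3}(C,\cO_C(1))=0$, they proved that three conditions are equivalent: $C$ lies on some $V_5$; it is the dependency locus of two sections of a rank--$3$ Ulrich bundle on some $V_5$; it carries a rank--$2$ bundle $\cF$ with determinant $\cO_C(1)$, exactly five independent sections, and trivial resonance.

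Their bundle $\cF$ is the restriction of the dual tautological bundle $\cU^\vee$, and most of their proof is spent on checking its properties. To count its sections, they construct the Ulrich bundle first and apply the quiver presentation of Lee and Park \cite{LP21}, which rests on Orlov's description of the derived category of $V_5$ \cite{Orl91}. For the resonance, they prove a criterion in terms of generalized Pfaffians and combine it with a result on the ranks of the quadrics containing $V_5$. For the converse they invoke projective duality of linear sections \cite[Proposition 2.24]{DK18}. Later, Aprodu and Spiridon \cite[Sections 6 and 7]{AS25} computed the resonance of $\cU^\vee$ on transversal linear sections of $\Gr(2,n)$. We know of no other proof of the theorem about $C$.

The purpose of this note is to prove that theorem without any of the results just listed. Riemann--Roch shows that a curve $C\subset V_5$ as above has the same linear and quadratic forms as $V_5$. On the other hand, $\cU^\vee$ is the kernel of a map of constant rank
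\[
\cO(1)^{\oplus 5}\longrightarrow\cO(2)^{\oplus 10}.
\]
Hence $\cU^\vee$ has the same sections on $C$ as on $V_5$, and therefore also the same resonance. On $V_5$ the resonance is trivial because the Picard group is generated by $\cO(1)$, and this in turn forces $h^0(\cU^\vee)=5$. The Ulrich bundle plays no part in this argument.

The passage from $V_5$ to $C$ is the new step. The other ingredients are known ideas, whose proofs we include. The dimension count in Lemma \ref{lem:linear} is that of Paranjape and Ramanan \cite{PR88}, see also \cite{PS15}, and the tangent space computation there is classical, see \cite{PV99}. The statement of Lemma \ref{lem:taut} is known, compare \cite{AS25}, and our use of the Picard group follows Voisin's treatment of Lazarsfeld--Mukai bundles \cite{Voi02}. The quadrics attached to $\cF$ are those of Koh and Stillman \cite{KS89}, as in \cite{AK24}. Finally, we check the Ulrich condition on connecting maps, as in \cite[Section 3]{CFK23}. We do so before knowing that the sheaf is locally free, which removes the need to prove that $\omega_C(-1)$ is globally generated.

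Section \ref{sec:Ulrich} compares $C$ with $V_5$ in low degrees and constructs the Ulrich bundle. Section \ref{sec:Res} deals with resonance. It contains the main step, Proposition \ref{prop:restriction}, followed by the theorem of Aprodu and Kim, Theorem \ref{thm:main}, and two remarks.

\medskip

The ground field is $\mathbb C$, and $\p(\cdot)$ denotes the space of lines. A curve is a projective scheme of pure dimension one, and its genus is $1-\chi(\cO_C)$. We put $W=H^0(\p^6,\cO_{\p^6}(1))$.

\section{Rank $3$ Ulrich bundles from curves of genus $14$}\label{sec:Ulrich}

As in \cite{AK24}, a \emph{del Pezzo threefold $V_5$} is a smooth three-dimensional linear section
\[
X=\Gr(2,V)\cap\p^6\subset\p(\wedge^2V),\qquad \dim V=5.
\]
The letter $X$ denotes such a threefold from now on. We need only its most basic properties, see \cite{IP99}. It spans $\p^6$ and, like the Grassmannian, it is ACM and its ideal is generated by five independent Pl\"ucker quadrics. Thus $H^1(\cO_X(k))=H^2(\cO_X(k))=0$ for all $k$, and
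\[
H^0(\cO_X(1))=W,\qquad h^0(\cO_X(2))=28-5=23.
\]
Adjunction gives $\omega_X\simeq\cO_X(-2)$, and the Lefschetz theorem gives $\Pic(X)=\mathbb Z\cdot\cO_X(1)$.

\begin{lem}\label{lem:forms}
Let $C\subset\p^6$ be an ACM curve of genus $14$ and degree $18$. Then $H^0(\cO_C(1))=W$. If $C\subset X$, then for $k=0,1,2$ the restriction map
\[
H^0(\cO_X(k))\longrightarrow H^0(\cO_C(k))
\]
is bijective, and $h^1(\cO_C(k))=14,2,0$, respectively.
\end{lem}

\begin{proof}
Since $C$ is ACM, every section of $\cO_C(k)$ comes from $\p^6$. Riemann--Roch gives $\chi(\cO_C(k))=18k-13$, so $h^0(\cO_C(2))\ge 23$. As $h^0(\cO_{\p^5}(2))=21$, the curve lies in no hyperplane, and $H^0(\cO_C(1))=W$. If $C\subset X$, the three restriction maps are surjections from spaces of dimensions $1,7,23$ to spaces of at least these dimensions. So they are bijective, and the values of $h^1$ follow from those of $\chi$.
\end{proof}

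Recall that $K_{4,3}(C,\cO_C(1))$ is the middle cohomology of the Koszul complex
\[
\wedge^5W\otimes H^0(\cO_C(2))\to\wedge^4W\otimes H^0(\cO_C(3))\to\wedge^3W\otimes H^0(\cO_C(4)).
\]
The next lemma is an instance of Green's duality \cite[Theorem 2.c.6]{Gre84}. We give the proof because $C$ need not be smooth.

\begin{lem}\label{lem:Green}
Let $C\subset X$ be as in Lemma \ref{lem:forms}. If $K_{4,3}(C,\cO_C(1))=0$, then the multiplication map
\[
\nu:H^1(\cO_C)\longrightarrow\Hom\bigl(W,H^1(\cO_C(1))\bigr),\qquad \nu(\xi)(\ell)=\ell\xi,
\]
is bijective.
\end{lem}

\begin{proof}
The Koszul complex of sheaves with terms $\wedge^{7-q}W\otimes\cO_C(q)$, $0\le q\le 7$, is exact. The spectral sequence
\[
E_1^{q,i}=\wedge^{7-q}W\otimes H^i(\cO_C(q))
\]
therefore converges to zero. It has only two rows, so $E_2^{1,1}\simeq E_2^{3,0}=K_{4,3}(C,\cO_C(1))=0$. Since $H^1(\cO_C(2))=0$ and $\wedge^6W\simeq W^\vee$, we have $E_2^{1,1}\simeq\coker\nu$. Hence $\nu$ is a surjection between spaces of dimension $14$.
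\end{proof}

We also recall why an Ulrich sheaf $\cE$ on $X$ is locally free \cite[Proposition 2.1]{ES03}. Let $\pi:X\to\p^3$ be a finite linear projection. The sheaf $\pi_*\cE$ is $0$--regular, hence a quotient of $\cO_{\p^3}^{\oplus m}$ with $m=h^0(\cE)=\chi(\cE)$. The Hilbert polynomials of these two sheaves agree at $0,-1,-2,-3$, so they are equal and $\pi_*\cE\simeq\cO_{\p^3}^{\oplus m}$. Thus $\cE$ is maximal Cohen--Macaulay on the smooth variety $X$, that is, locally free.

\begin{prop}\label{prop:Ulrich}
Let $C\subset X$ be an ACM curve of genus $14$ and degree $18$ with $K_{4,3}(C,\cO_C(1))=0$. Then $C$ is the zero scheme of $s_1\wedge s_2$ for two sections $s_1,s_2$ of a rank--$3$ Ulrich bundle on $X$.
\end{prop}

\begin{proof}
Put $\cI=\cI_{C/X}$ and let $k\in\{0,1,2\}$. By Lemma \ref{lem:forms}, the cohomology of $\cI(k)$ is concentrated in degree $2$, and $H^2(\cI(k))\simeq H^1(\cO_C(k))$ compatibly with multiplication by $W$. The cohomology of $\cO_X(k-3)$ is concentrated in degree $3$, where it is dual to $H^0(\cO_X(1-k))$. So the middle term of an extension
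\begin{equation}\label{eq:extension}
0\longrightarrow\cO_X^{\oplus2}\xrightarrow{(s_1,s_2)}\cE\longrightarrow\cI(3)\longrightarrow0
\end{equation}
is Ulrich exactly when the three connecting maps
\[
\delta_k:H^1(\cO_C(k))\longrightarrow H^3(\cO_X(k-3))^{\oplus2},\qquad k=0,1,2,
\]
are bijective. The source and the target of $\delta_k$ have the same dimension, namely $14,2,0$. In particular there is nothing to check for $\delta_2$.

By Serre duality, sending an extension to its map $\delta_1$ is an isomorphism
\[
\Ext^1\bigl(\cI(1),\omega_X^{\oplus2}\bigr)\simeq\Hom\bigl(H^2(\cI(1)),H^3(\omega_X)^{\oplus2}\bigr).
\]
Choose \eqref{eq:extension} so that $\delta_1$ is bijective. If $\delta_0(\xi)=0$, then $\delta_1(\ell\xi)=\ell\,\delta_0(\xi)=0$ for every $\ell\in W$. Hence $\nu(\xi)=0$, and $\xi=0$ by Lemma \ref{lem:Green}. So $\delta_0$ is bijective too.

Thus $\cE$ is Ulrich, and therefore locally free of rank $3$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis95} applied to \eqref{eq:extension}, the ideal $\cI$ is locally the product of a principal ideal and the ideal of $2\times2$ minors of $(s_1,s_2)$. The principal factor is trivial because $C$ has codimension two.
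\end{proof}

\section{Trivial resonance and linear sections of $\Gr(2,5)$}\label{sec:Res}

We first study resonance without reference to a curve. We then pass from the threefold to the curve and prove the theorem.

\subsection{Resonance of a determinant map}
Let $V$ be a finite-dimensional vector space. The \emph{resonance} $\cR(\partial)$ of a linear map $\partial$ defined on $\wedge^2V^\vee$ consists of $0$ and of those $s\in V^\vee$ for which $0\ne s\wedge t\in\ker\partial$ for some $t$ \cite{PS15}. So $\cR(\partial)=0$ means that $\ker\partial$ contains no nonzero decomposable element. For a rank--$2$ bundle $\cF$ on a projective scheme $Y$, one writes $\cR(Y,\cF)$ for the resonance of
\[
\det:\wedge^2H^0(Y,\cF)\longrightarrow H^0(Y,\wedge^2\cF).
\]

\begin{lem}\label{lem:linear}
Let $\dim V=n\ge2$, and let $\partial:\wedge^2V^\vee\to W$ be a linear map with $\cR(\partial)=0$. Then $n\le5$. If $n=5$, then $\partial$ is surjective, and the subspace $\p^6=\p(W^\vee)\subset\p(\wedge^2V)$ meets $\Gr(2,V)$ transversally, in a smooth threefold.
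\end{lem}

\begin{proof}
Put $N=\ker\partial$. The linear space $\p(N)$ has codimension $\rank\partial$ and misses $\Gr(2,V^\vee)$, which has dimension $2n-4$. Hence
\[
2n-3\le\rank\partial\le\dim W=7.
\]
So $n\le5$, and for $n=5$ the map $\partial$ is surjective.

In that case $N$ is the three-dimensional space of equations of $\p^6$, and $\p^6$ meets the sixfold $\Gr(2,V)$. At a point lying over $[U]\in\Gr(2,V)\cap\p^6$, the tangent space to the affine cone over the Grassmannian is $U\wedge V$. Its annihilator is $\wedge^2U^\perp$, all of whose elements are decomposable because $\dim U^\perp=3$. Therefore $N\cap\wedge^2U^\perp=0$, which is transversality at $[U]$.
\end{proof}

Let again $\dim V=5$, and let $\cU\subset V\otimes\cO_X$ be the tautological subbundle on $X\subset \Gr(2,V)$. It has rank two and determinant $\cO_X(-1)$, so $\cU^\vee\simeq\cU(1)$.

\begin{lem}\label{lem:taut}
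We have $\cR(X,\cU^\vee)=0$ and $h^0(X,\cU^\vee)=5$.
\end{lem}

\begin{proof}
A nonzero section of $\cU$ would be a vector $v\in V$ lying in every plane parametrized by $X$. Then $X\subset\p(v\wedge V)=\p^3$, whereas $X$ spans $\p^6$. So $H^0(\cU)=0$, and hence $H^0(\cU^\vee(-m))=0$ for all $m\ge1$. As $\cO_X(1)$ generates $\Pic(X)$, no nonzero section of $\cU^\vee$ vanishes along a divisor.

Now let $s,t$ be sections of $\cU^\vee$ with $s\neq0$ and $\det(s\wedge t)=0$. Then $t=fs$ for a rational function $f$, and $s$ vanishes along the polar divisor of $f$. So $f$ has no poles and is constant. This proves $\cR(X,\cU^\vee)=0$.

Put $n=h^0(\cU^\vee)$. The image of $\det$ contains the Pl\"ucker coordinates, which span $W$. Hence $\binom n2\ge7$, that is, $n\ge5$. Lemma \ref{lem:linear} gives $n\le5$.
\end{proof}

\subsection{From the threefold to the curve}
A vector $v$ belongs to the plane spanned by $u_1,u_2$ if and only if $v\wedge u_1\wedge u_2=0$. This condition is linear in the Pl\"ucker coordinates, and the following proposition depends on nothing else.

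\begin{prop}\label{prop:restriction}
Let $Y\subset X$ be a closed subscheme such that $H^0(\cO_X(k))\to H^0(\cO_Y(k))$ is bijective for $k=1,2$. Then the restriction map $H^0(X,\cU^\vee)\to H^0(Y,\cU^\vee|_Y)$ is bijective.
\end{prop}

\begin{proof}
Wedging with the tautological section of $\wedge^2V\otimes\cO_X(1)$ gives a sequence of vector bundles
\[
0\longrightarrow\cU(1)\longrightarrow V\otimes\cO_X(1)\longrightarrow\wedge^3V\otimes\cO_X(2).
\]
It is exact on every fibre by the observation above. Both maps thus have constant rank, so their cokernels are locally free and the sequence stays exact on $Y$. Taking sections, and using $\cU(1)\simeq\cU^\vee$, we get a commutative diagram with exact rows
\[
\minCDarrowwidth16pt
\begin{CD}
0 @>>> H^0(\cU^\vee) @>>> V\otimes H^0(\cO_X(1)) @>>> \wedge^3V\otimes H^0(\cO_X(2))\\
@. @VVV @VVV @VVV\\
0 @>>> H^0(\cU^\vee|_Y) @>>> V\otimes H^0(\cO_Y(1)) @>>> \wedge^3V\otimes H^0(\cO_Y(2)).
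\end{CD}
\]
The second and third vertical maps are bijective, hence so is the first.
\end{proof}

\begin{thm}[Aprodu--Kim]\label{thm:main}
For an ACM curve $C\subset\p^6$ of genus $14$ and degree $18$ with $K_{4,3}(C,\cO_C(1))=0$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item Some del Pezzo threefold $V_5\subset\p^6$ contains $C$.
\item Some del Pezzo threefold $V_5\subset\p^6$ contains $C$ and carries a rank--$3$ Ulrich bundle with two sections $s_1,s_2$ such that $C$ is the zero scheme of $s_1\wedge s_2$.
\item The curve $C$ carries a rank--$2$ vector bundle $\cF$ with $\wedge^2\cF\simeq\cO_C(1)$, $h^0(C,\cF)=5$ and $\cR(C,\cF)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Leftrightarrow$ (ii). One direction is Proposition \ref{prop:Ulrich}, and the other is trivial.

\medskip

(i) $\Rightarrow$ (iii). Let $C\subset X$ and put $\cF=\cU^\vee|_C$, so that $\wedge^2\cF\simeq\cO_C(1)$. By Lemma \ref{lem:forms} and Proposition \ref{prop:restriction}, restriction gives isomorphisms
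\[
H^0(X,\cU^\vee)\simeq H^0(C,\cF),\qquad H^0(\cO_X(1))\simeq H^0(\cO_C(1)).
\]
They identify the determinant map of $\cU^\vee$ with that of $\cF$. Lemma \ref{lem:taut} now gives $h^0(C,\cF)=5$ and $\cR(C,\cF)=0$.

\medskip

(iii) $\Rightarrow$ (i). Put $V=H^0(C,\cF)^\vee$. By the first assertion of Lemma \ref{lem:forms}, the determinant map of $\cF$ is a map $\wedge^2V^\vee\to W$. By Lemma \ref{lem:linear}, its transpose embeds the given $\p^6$ in $\p(\wedge^2V)$, and $X=\Gr(2,V)\cap\p^6$ is a del Pezzo threefold $V_5$.

Choose a basis $e_1,\dots,e_5$ of $H^0(C,\cF)$ and put $\ell_{ij}=\det(e_i\wedge e_j)\in W$. The equations of $X$ in $\p^6$ are the Pl\"ucker quadrics
\[
\ell_{ij}\ell_{km}-\ell_{ik}\ell_{jm}+\ell_{im}\ell_{jk},\qquad i<j<k<m.
\]
In a local trivialization of $\cF$, the $\ell_{ij}|_C$ are the maximal minors of a $2\times5$ matrix of functions on $C$. Such minors satisfy the Pl\"ucker relations over any commutative ring, so $C\subset X$ as schemes.
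\end{proof}

\begin{rem}
The hypothesis $K_{4,3}(C,\cO_C(1))=0$ was used only for (i) $\Rightarrow$ (ii). So (i) and (iii) are equivalent for every ACM curve of genus $14$ and degree $18$ in $\p^6$. This includes the curves on $V_5$ with $K_{4,3}\ne0$ discussed in \cite[Remark 9]{AK24}, for which the route through an Ulrich bundle is not available.
\end{rem}

\begin{rem}
By Lemma \ref{lem:forms}, a threefold $V_5$ containing $C$ is the intersection of all quadrics through $C$, and is therefore unique. This recovers the last assertion of \cite[Proposition 3]{AK24} without computing the Betti table of $C$.
\end{rem}

\end{document}
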